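\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Mt}{\mathcal{M}_\tau}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\operatorname{div}_\Gamma}
\newcommand{\cG}{\operatorname{curl}_\Gamma}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title[Navier--Stokes equations in a curved thin domain]{Sharp difference estimates for weak solutions to the Navier--Stokes equations in a curved thin domain and on a closed surface}
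\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Leray--Hopf weak solutions to the Navier--Stokes equations in a thin domain of variable thickness around an arbitrary smooth closed surface with weak solutions to the limit equations on the surface. The difference is of first order in the thickness. The estimate is uniform in time exactly when the two Stokes operators have kernels of the same dimension, and no orthogonality of the data is needed. If the surface is the midsurface and the two walls have equal friction, the error of the averaged velocity is of second order. Both orders are optimal. At positive times we obtain the first order, and the second order up to an arbitrarily small loss, for all data of bounded energy per unit thickness. The proofs rest on an exactly solenoidal extension of surface vector fields which loses no derivatives.
\end{abstract}

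\maketitle

\section{Introduction}

\subsection{Problem setting and main results}
Let $\Gamma$ be a smooth, closed, connected surface in $\mathbb{R}^3$ with unit outward normal $n$. Fix $g_0,g_1\in C^\infty(\Gamma)$ with $g:=g_1-g_0>0$, and for small $\ep>0$ put
\[
\Omega_\ep:=\{y+rn(y)\mid y\in\Gamma,\ \ep g_0(y)<r<\ep g_1(y)\}.
\]
Its boundary consists of the walls $\Gamma_\ep^i=\{r=\ep g_i\}$, $i=0,1$. Given constants $\nu>0$ and $\gamma_0,\gamma_1\geq0$, we study the problem
\begin{equation}\label{E:NS}
\left\{
\begin{aligned}
&\partial_tu^\ep+(u^\ep\cdot\nabla)u^\ep-\nu\Delta u^\ep+\nabla p^\ep=f^\ep,\quad \operatorname{div}u^\ep=0&&\text{in }\Omega_\ep\times(0,\infty),\\
&u^\ep\cdot n_\ep=0,\quad 2P_\ep D(u^\ep)n_\ep+\ep\gamma_iu^\ep=0&&\text{on }\Gamma_\ep^i\times(0,\infty),\\
&u^\ep|_{t=0}=u_0^\ep&&\text{in }\Omega_\ep.
\end{aligned}
\right.
\end{equation}
Here $n_\ep$ and $P_\ep$ are the outward normal and the tangential projection on $\partial\Omega_\ep$, and $D(u)$ is the symmetric part of $\nabla u$. The limit problem on $\Gamma$, derived by Miura \cite{MiuIII}, is
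\begin{equation}\label{E:Lim}
\left\{
\begin{aligned}
&g(\partial_tv+\nabla_vv+\nG q)-2\nu\Bigl\{P\dG[gD_\Gamma(v)]-\frac{v\cdot\nG g}{g}\nG g\Bigr\}+\nu(\gamma_0+\gamma_1)v=gf,\\
&v\cdot n=0,\quad\dG(gv)=0,\quad v|_{t=0}=v_0
\end{aligned}
\right.
\end{equation}
(see Section \ref{S:Pre} for the notation).

For the spherical shell $1<|x|<1+\ep$ without friction, Miura \cite{Miu25} proved that Leray--Hopf weak solutions to \eqref{E:NS} and weak solutions to \eqref{E:Lim} differ by $O(\ep)$ if their data do. His estimate is uniform in time when the data are orthogonal to all rigid rotations. He left general surfaces open, and pointed to the extension of $v$ to $\Omega_\ep$ as a main obstacle. We solve this problem. We also remove the orthogonality assumption, improve the rate for the average, and treat data that are not close to surface data. These last three results go beyond \cite{Miu25} already for the sphere.

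We use the normalized inner products
\[
(u,\psi):=\frac1\ep\int_{\Omega_\ep}u\cdot\psi\,dx,\qquad (v,\zeta):=\int_\Gamma g\,v\cdot\zeta\,dy,
\]
where $dy$ is the area element. On either domain, $\|\cdot\|=\|\cdot\|_0$ and $\|\cdot\|_1$ are the corresponding $L^2$- and $H^1$-norms. Let
\begin{align*}
\cH_\ep&:=\{u\in L^2(\Omega_\ep)^3\mid\operatorname{div}u=0,\ u\cdot n_\ep=0\},&\cV_\ep&:=\cH_\ep\cap H^1(\Omega_\ep)^3,\\
\cH_0&:=\{v\in L^2(\Gamma)^3\mid v\cdot n=0,\ \dG(gv)=0\},&\cV_0&:=\cH_0\cap H^1(\Gamma)^3.
\end{align*}
We embed $\cH$ into $\cV^\ast$ by the above products, write $\|\cdot\|_{-1}$ for the norm of $\cV^\ast$, and set
\[
\|z\|_{X(s,T)}:=\sup_{s\leq t\leq T}\|z(t)\|+\Bigl(\int_s^T\|z\|_1^2\,dt\Bigr)^{1/2}.
\]

The extension is defined as follows. With $B:=\nG n$ and $J(y,r):=\det(I_3+rB(y))$, define $\mu=\mu_\ep(y)$ and $Z=Z_\ep(y,\sigma)$, $0\leq\sigma\leq1$, by
\begin{equation}\label{E:Z}
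\mu=\int_{g_0(y)}^{g_1(y)}J(y,\ep z)\,dz,\qquad\int_{g_0(y)}^{Z}J(y,\ep z)\,dz=\sigma\mu.
\end{equation}
Thus $\sigma$ is the fraction of the volume over $y$ that lies below the height $\ep Z$. We put
\begin{equation}\label{E:Ext}
Ev(y+\ep Zn):=\frac g\mu\bigl\{v+\ep ZBv+\ep(v\cdot\nG Z)n\bigr\}.
\end{equation}
We shall see that $E$ maps $\cH_0$ into $\cH_\ep$ and $\cV_0$ into $\cV_\ep$, and that its adjoint $L\colon\cH_\ep\to\cH_0$ is an averaging operator which maps $\cV_\ep$ into $\cV_0$. Both operators act on forces by duality: $\langle Ef,\psi\rangle:=\langle f,L\psi\rangle$ and $\langle Lf^\ep,\zeta\rangle:=\langle f^\ep,E\zeta\rangle$.

In all statements, $0<\ep\leq\ep_0$, and the positive constants $\ep_0$ and $c$ depend only on $\Gamma,g_0,g_1,\gamma_0,\gamma_1$. Moreover, $u^\ep$ is any Leray--Hopf weak solution to \eqref{E:NS} and $v$ is the weak solution to \eqref{E:Lim} (Definition \ref{D:Weak}), with data
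\[
(u_0^\ep,f^\ep)\in\cH_\ep\times L^2_{\mathrm{loc}}([0,\infty);\cV_\ep^\ast),\qquad(v_0,f)\in\cH_0\times L^2_{\mathrm{loc}}([0,\infty);\cV_0^\ast).
\]
The distance between the data is measured by
\[
\delta_T^2:=\|u_0^\ep-Ev_0\|^2+\frac1\nu\int_0^T\|f^\ep-Ef\|_{-1}^2\,dt.
\]

\begin{theorem}\label{T:Loc}
For all $t\geq0$,
\[
\|[u^\ep-Ev](t)\|^2+\nu\int_0^t\|u^\ep-Ev\|_1^2\,ds\leq cF_v(t)\Bigl\{\delta_t^2+\frac{\ep^2}\nu\int_0^t(\nu^2+\|v\|^2)\|v\|_1^2\,ds\Bigr\},
\]
where $F_v(t):=\exp\bigl(c\nu t+c\nu^{-1}\int_0^t\min\{1,\nu^{-2}\|v\|^2\}\|v\|_1^2\,ds\bigr)$.
\end{theorem}

Let a bar denote the constant extension along the normals. By Lemma \ref{L:Ext},
\begin{equation}\label{E:Gv}
\begin{gathered}
\|Ev-\bar v\|\leq c\ep\|v\|,\qquad\|\nabla Ev-\overline{\mathcal{G}v}\|\leq c\ep\|v\|_1,\\
\mathcal{G}v:=\nG v+n\otimes\Bigl(Bv+\frac{v\cdot\nG g}{g}n\Bigr),
\end{gathered}
\end{equation}
so Theorem \ref{T:Loc} also bounds $u^\ep-\bar v$ and $\nabla u^\ep-\overline{\mathcal{G}v}$. In the spherical shell, $Ev=\mu^{-1}|x|\bar v$ with a constant $\mu=1+O(\ep)$, and we recover \cite[Theorem 1.1]{Miu25}.

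The behavior for large times depends on the spaces $\cK_\ep\subset\cV_\ep$ and $\cK_0\subset\cV_0$ of fields that dissipate no energy. Both are trivial if $\gamma_0+\gamma_1>0$. Otherwise
\[
\cK_\ep=\{u\in\cV_\ep\mid D(u)=0\},\qquad\cK_0=\{v\in\cV_0\mid D_\Gamma(v)=0\}.
\]
These are the infinitesimal rigid motions tangent to $\partial\Omega_\ep$ and the Killing fields of $\Gamma$ that preserve $g$. On either domain, let $\Pi$ be the orthogonal projection onto $\cK$, extended to $\cV^\ast$ by duality, and let $z^\perp=\Pi^\perp z:=z-\Pi z$. We set
\begin{gather*}
R_0:=\|v_0\|^2+\frac1\nu\int_0^\infty\|f\|_{-1}^2\,dt,\qquad R_1:=\sup_{t\geq0}\Bigl\|\int_0^t\Pi f\,ds\Bigr\|^2,\\
\theta:=\sup_{t\geq0}\Bigl\|\int_0^t(L\Pi f^\ep-\Pi f)\,ds\Bigr\|.
\end{gather*}
The number $\theta$ compares the accumulated torques of the two forces. For torque-free forces, as in \cite{Miu25}, we have $R_1=\theta=0$.

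\begin{theorem}\label{T:Glo}
We always have $\dim\cK_\ep\leq\dim\cK_0$.
\begin{enumerate}
\item[(i)] Suppose that $R_0,R_1<\infty$ and
\begin{equation}\label{E:K}
\dim\cK_\ep=\dim\cK_0.\tag{K}
\end{equation}
Then
\[
\sup_{t\geq0}\|u^\ep-Ev\|^2+\nu\int_0^\infty\|(u^\ep)^\perp-E(v^\perp)\|_1^2\,dt\leq ce^{cR_0/\nu^2}\{\delta_\infty^2+\theta^2+\ep^2(R_0+R_1)\}.
\]
\item[(ii)] If \eqref{E:K} fails, there is $v_0\in\cK_0$ with $\|v_0\|=1$ such that, for $u_0^\ep=Ev_0$ and zero forces, $\limsup_{t\to\infty}\|[u^\ep-Ev](t)\|\geq1/2$.
\end{enumerate}
\end{theorem}

Condition \eqref{E:K} holds if $\cK_0=\{0\}$. More generally, it holds if each element of $\cK_0$ generates rigid motions of $\mathbb{R}^3$ that preserve $\Gamma$, $g_0$ and $g_1$, as for spherical shells. It fails if $\Gamma=S^2$, $g\equiv1$, $\gamma_0=\gamma_1=0$, and $g_0\not\equiv0$ vanishes on a nonempty open set. Indeed, then $\dim\cK_0=3$, while a rigid field tangent to $\Gamma_\ep^0$ must be a rotation about the origin that preserves $g_0$.

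The next result concerns the usual tangential average
\[
\Mt u(y):=\frac1{\ep g(y)}\int_{\ep g_0(y)}^{\ep g_1(y)}P(y)u(y+rn(y))\,dr.
\]
It gains a full power of $\ep$, with no additional regularity, under the midsurface condition
\begin{equation}\label{E:M}
g_0=-g_1,\qquad\gamma_0=\gamma_1.\tag{M}
\end{equation}

\begin{theorem}\label{T:Sec}
Assume \eqref{E:M} and let
\[
\eta_T:=\|\Mt u_0^\ep-v_0\|+\|Lf^\ep-f\|_{L^2(0,T;\cV_0^\ast)}+\delta_T^2+\ep^2.
\]
For finite $T$ we have
\begin{equation}\label{E:Sec}
\|\Mt u^\ep-v\|_{X(0,T)}\leq C\eta_T,
\end{equation}
where $C$ depends only on $c$, $\nu$, $T$ and a bound for $\|v_0\|+\|f\|_{L^2(0,T;\cV_0^\ast)}$. If \eqref{E:K} also holds and $R_0,R_1<\infty$, then
\begin{equation}\label{E:SecG}
\sup_{t\geq0}\|\Mt u^\ep-v\|\leq C(\eta_\infty+\theta+\theta^2),
\end{equation}
where $C$ depends only on $c$, $\nu$ and a bound for $R_0+R_1$.
\end{theorem}

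For example, $\eta_T=O(\ep^2)$ if $u_0^\ep=Ev_0$ and $f^\ep=Ef$, by \eqref{P:LE} below. After a dilation, the theorem applies to the shell $1<|x|<1+\ep$, with the limit problem posed on the sphere of radius $1+\ep/2$.

The preceding estimates are informative when $u_0^\ep$ is nearly two-dimensional. This is not required in our last theorem.

\begin{theorem}\label{T:Ill}
Let $T<\infty$ and $\|u_0^\ep\|+\|f^\ep\|_{L^2(0,T;\cH_\ep)}\leq R$. Suppose that $u^\ep$ satisfies the strong energy inequality, and take $v_0:=Lu_0^\ep$ and $f:=Lf^\ep$. Then, for $0<t\leq T$,
\begin{equation}\label{E:Ill1}
\|u^\ep-Ev\|_{L^2(0,T;\cH_\ep)}+\sqrt t\,\|u^\ep-Ev\|_{X(t,T)}\leq C\ep
\end{equation}
with $C=C(c,\nu,T,R)$. Under \eqref{E:M}, for every $\alpha\in[1,2)$,
\begin{equation}\label{E:Ill2}
\|\Mt u^\ep-v\|_{X(t,T)}\leq C'\ep^\alpha,
\end{equation}
where $C'$ depends also on $t$ and $\alpha$. If \eqref{E:K} holds and $f^\ep=0$, then the bounds $\|[u^\ep-Ev](t)\|\leq C\ep$ and, under \eqref{E:M}, $\|[\Mt u^\ep-v](t)\|\leq C'\ep^\alpha$ hold uniformly for $t\geq1$.
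\end{theorem}

Proposition \ref{P:Opt} shows that the order $\ep$ in Theorem \ref{T:Loc} and the order $\ep^2$ in Theorem \ref{T:Sec} are optimal, and that \eqref{E:Sec} can fail without \eqref{E:M}. We do not know whether $\alpha=2$ is allowed in \eqref{E:Ill2}.

\subsection{Idea of proof}
As in \cite{Miu25}, an extension of $v$ takes the place of the strong solution in a weak-strong uniqueness argument. The extension has to be solenoidal, tangent to the walls, and free of transverse shear to leading order. It should also contain no derivatives of $v$, since $v$ lies only in the energy class. In the coordinates $(y,\sigma)$ the volume element does not depend on $\sigma$. For this reason the Piola transform of a $\sigma$-independent field, which is \eqref{E:Ext}, has all four properties.

For large times we change $E$ by a finite rank operator of norm $O(\ep)$, so that it commutes with $\Pi$. All residual terms then vanish on the rigid part of the flow and become square integrable on $(0,\infty)$.

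Under \eqref{E:M}, the forms of the bulk problem restricted to the range of $E$ are even in $\ep$. Hence $Lu^\ep-v$ solves a linearized surface equation whose source is quadratic in $\ep$ and $u^\ep-Ev$. An energy estimate for this equation gives Theorem \ref{T:Sec}, and estimates in negative norms give Theorem \ref{T:Ill}. These two steps are modeled on superconvergence and nonsmooth-data estimates for Galerkin methods \cite{Tho}.

\subsection{Literature overview}
Global strong solutions in thin domains go back to Raugel and Sell \cite{RS}. Temam and Ziane \cite{TZ} treated spherical shells, and Iftimie, Raugel and Sell \cite{IRS} treated flat domains of variable thickness with slip conditions. Iftimie and Raugel \cite{IR} showed, in the flat case, that weak-strong uniqueness needs extra regularity only for the genuinely three-dimensional part of a solution.

For general closed surfaces, Miura \cite{MiuI,MiuII,MiuIII} derived \eqref{E:Lim} and proved local-in-time difference estimates for strong solutions. His argument uses $H^2$-bounds for $u^\ep$, assumes conditions that imply \eqref{E:K} in our setting, and builds test functions with the Helmholtz projection in $\Omega_\ep$. The paper \cite{Miu25} on weak solutions in the spherical shell is the closest predecessor of ours.

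Approximate versions of \eqref{E:Ext} have appeared before. Lewicka and M\"uller \cite{LM} extended Killing fields to first order to show that the Korn constant of a thin domain can blow up; see also \cite{MiuI}. Theorem \ref{T:Glo} (ii) is a dynamical counterpart of this phenomenon. Wang and Braunstein \cite{WB} recently proved Mosco convergence of the viscous forms for shells of constant thickness around surfaces of revolution. Their recovery sequence for the slip condition has the same leading terms as $Ev$, and they observe that its energy converges at the rate $\ep^2$ for smooth $v$. They do not give rates for the nonlinear problem.

\subsection{Organization of the paper}
Sections \ref{S:Pre} and \ref{S:Weak} collect basic facts, and Section \ref{S:AE} contains the estimates for $E$ and $L$. The four theorems are proved, in order, in Sections \ref{S:Loc}--\ref{S:Ill}. Section \ref{S:Opt} deals with optimality.

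\section{Preliminaries}\label{S:Pre}

\subsection{Basic notations}
Our conventions are $(\nabla u)_{ij}=\partial_iu_j$ and $(a\otimes b)_{ij}=a_ib_j$. We decrease $\ep_0$ whenever necessary. On either domain we write
\[
[z]:=\|z\|^{1/2}\|z\|_1^{1/2}.
\]
Replacing the velocities by $\nu^{-1}u^\ep(t/\nu)$, $\nu^{-1}v(t/\nu)$ and the forces by $\nu^{-2}f^\ep(t/\nu)$, $\nu^{-2}f(t/\nu)$ reduces all theorems to the case $\nu=1$. \emph{From now on $\nu=1$.}

\subsection{Closed surface}
Let $P:=I_3-n\otimes n$ and $\nG:=P\nabla$. For a vector field $z$ on $\Gamma$, let $D_\Gamma(z)$ be the symmetric part of $(\nG z)P$ and $\dG z:=\operatorname{tr}D_\Gamma(z)$. For tangential $v$, let $\nabla_vv:=P(v\cdot\nG)v$ and $\cG v:=-\dG(n\times v)$. The matrix $B$ is symmetric and $Bn=0$. Differentiating $v\cdot n=0$ and $Pz=z-(z\cdot n)n$ gives
\begin{equation}\label{E:Surf}
\nG v=(\nG v)P-(Bv)\otimes n,\qquad D_\Gamma(Pz)=D_\Gamma(z)-(z\cdot n)B.
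\end{equation}
If $K$ is the Gaussian curvature, the Bochner formula for tangential $H^1$ fields reads
\begin{equation}\label{E:Boch}
2\int_\Gamma D_\Gamma(v):D_\Gamma(\zeta)\,dy=\int_\Gamma(\cG v\,\cG\zeta+2\dG v\,\dG\zeta-2Kv\cdot\zeta)\,dy.
\end{equation}
We also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{E:GN}
\|z\|_{L^p(\Gamma)}\leq c_p\|z\|^{2/p}\|z\|_1^{1-2/p},\qquad2\leq p<\infty.
\end{equation}
The orthogonal projection of $L^2(\Gamma)^3$ onto $\cH_0$ for the weighted product is $\mathbb{L}z=Pz-\nG\eta$, where $\dG(g\nG\eta)=\dG(gPz)$. By elliptic regularity, $\mathbb{L}$ is bounded in $H^1$. In particular, $\cV_0$ is dense in $\cH_0$.

\subsection{Curved thin domain}
Let $Q:=\Gamma\times(0,1)$. By a \emph{coefficient} we mean a smooth scalar- or tensor-valued function of $(\ep,y,\sigma)\in[-\ep_0,\ep_0]\times\overline Q$. Negative values of $\ep$ are included for use in Proposition \ref{P:Main}. By \eqref{E:Z} and the implicit function theorem, $\mu$ and $Z$ are coefficients, and
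\[
\mu_0=g,\qquad Z_0=g_0+\sigma g,\qquad\partial_\sigma Z=\mu/J(y,\ep Z)>0.
\]
For $\ep>0$ we identify $\Omega_\ep$ with $Q$ through $x=y+\ep Zn$. Since $dx=J\,dr\,dy$,
\begin{equation}\label{E:CoV}
\frac1\ep\int_{\Omega_\ep}\varphi\,dx=\int_\Gamma\mu\,M\varphi\,dy,\qquad M\varphi(y):=\int_0^1\varphi(y,\sigma)\,d\sigma.
\end{equation}
On $Q$, the gradient $\nG$ is taken at fixed $\sigma$, while $\nabla$ remains the Euclidean gradient. Put
\[
\sA:=P+\ep ZB+\ep\,n\otimes\nG Z,\qquad G:=(I_3+\ep ZB)^{-1}.
\]
The chain rule gives
\begin{gather}
\nG\varphi=\sA^{\mathrm T}\nabla\varphi,\qquad\partial_\sigma\varphi=\ep(\partial_\sigma Z)\,n\cdot\nabla\varphi,\label{E:Chain}\\
\nabla\varphi=G\Bigl(\nG\varphi-\frac{\partial_\sigma\varphi}{\partial_\sigma Z}\nG Z\Bigr)+\frac{\partial_\sigma\varphi}{\ep\,\partial_\sigma Z}\,n.\label{E:Grad}
\end{gather}
The wall $\Gamma_\ep^i$ is $\{\sigma=i\}$. Its normal is parallel to $n-\ep G\nG g_i$. Its area element is $j\,dy$, where $j:=|\sA e_1\times\sA e_2|$ for an orthonormal tangent basis $e_1,e_2$. The function $j$ is a coefficient that equals $1$ at $\ep=0$.

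\begin{lemma}\label{L:Thin}
Let $\varphi\in H^1(\Omega_\ep)$ and $N\varphi:=(M|\varphi|^2)^{1/2}$. For $2\leq p<\infty$,
\begin{gather}
\|\varphi\|_{H^1(Q)}+\|\varphi\|_{L^4(Q)}+\sup_\sigma\|\varphi(\cdot,\sigma)\|\leq c\|\varphi\|_1,\label{E:Sob}\\
\|\nG\varphi-P\nabla\varphi\|+\sup_\sigma\|\varphi(\cdot,\sigma)-M\varphi\|\leq c\ep\|\varphi\|_1,\label{E:Poin}\\
\|N\varphi\|_{L^p(\Gamma)}\leq c_p\|\varphi\|^{2/p}\|\varphi\|_1^{1-2/p}.\label{E:Ani}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{E:Chain}, $|\nG\varphi-P\nabla\varphi|+|\partial_\sigma\varphi|\leq c\ep|\nabla\varphi|$. Integration in $\sigma$ and the Sobolev inequality on the fixed manifold $Q$ yield \eqref{E:Sob} and \eqref{E:Poin}. Since $|\nG N\varphi|\leq N(\nG\varphi)$, we obtain \eqref{E:Ani} from \eqref{E:GN}.
\end{proof}

\section{Definition and properties of weak solutions}\label{S:Weak}
On $\cV_\ep$ and $\cV_0$ we introduce the forms
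\begin{align*}
a_\ep(u,\psi)&:=2(D(u),D(\psi))+\sum_{i=0,1}\gamma_i\int_{\Gamma_\ep^i}u\cdot\psi,\\
a_0(v,\zeta)&:=2(D_\Gamma(v),D_\Gamma(\zeta))+2(\dG v,\dG\zeta)+(\gamma_0+\gamma_1)\int_\Gamma v\cdot\zeta\,dy,\\
b_\ep(u_1,u_2;\psi)&:=-(u_1\otimes u_2,D(\psi)),\qquad b_0(v_1,v_2;\zeta):=-(v_1\otimes v_2,D_\Gamma(\zeta)).
\end{align*}
Note that $\dG v=-g^{-1}v\cdot\nG g$ on $\cV_0$. We omit the subscripts in statements that hold on both domains.

The forms $a$ are bounded uniformly in $\ep$ by \eqref{E:Sob}, and their kernels are the spaces $\cK$. We use the Korn inequalities
\begin{equation}\label{E:Korn}
\|z\|_1^2\leq c\{a(z,z)+\|z\|^2\},\qquad z\in\cV.
\end{equation}
On $\Gamma$ this follows from \cite[Lemma 4.2]{MiuIII}. On $\Omega_\ep$ it follows from \cite[Lemma 5.1]{MiuI}, which states that $\|\nabla u\|^2\leq4\|D(u)\|^2+c\|u\|^2$ for all $u\in H^1(\Omega_\ep)^3$ with $u\cdot n_\ep=0$. In particular, $\|\Pi z\|_1\leq c\|z\|$ and $\|z^\perp\|_1\leq c\|z\|_1$. By \eqref{E:Korn} and Rellich's theorem, the kernels are finite-dimensional and
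\begin{equation}\label{E:Coer}
\|v^\perp\|_1^2\leq c\,a_0(v,v),\qquad\|u^\perp\|_1^2\leq c_\ep\,a_\ep(u,u),
\end{equation}
where $c_\ep$ may depend on $\ep$.

The forms $b$ are symmetric in their first two arguments. Integration by parts gives $b_\ep(u,u;\psi)=((u\cdot\nabla)u,\psi)$, $b_0(v,v;\zeta)=(\nabla_vv,\zeta)$, and $b(z,z;z)=0$. Polarizing the last identity, we get
\begin{equation}\label{E:Cyc}
2b(z_1,z_2;z_2)+b(z_2,z_2;z_1)=0.
\end{equation}
An element $z$ of $\cK$ has zero strain, so its convection term is the gradient of $-|z|^2/2$. Therefore
\begin{equation}\label{E:bK}
b(z_1,z_2;z_3)=0\quad\text{if }z_3\in\cK\text{ or if }z_1,z_2\in\cK.
\end{equation}

\begin{definition}\label{D:Weak}
A weak solution to \eqref{E:NS} or \eqref{E:Lim} with initial value $z_0$ and force $h$ is a weakly continuous function $z\colon[0,\infty)\to\cH$ that belongs to $L^2_{\mathrm{loc}}([0,\infty);\cV)$ and satisfies $z(0)=z_0$ and
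\[
\frac d{dt}(z,\psi)+a(z,\psi)+b(z,z;\psi)=\langle h,\psi\rangle
\]
in the sense of distributions for each $\psi\in\cV$. It is a Leray--Hopf weak solution if
\begin{equation}\label{E:En}
\frac12\|z(t)\|^2+\int_s^ta(z,z)\leq\frac12\|z(s)\|^2+\int_s^t\langle h,z\rangle\quad\text{for all }t\geq s
\end{equation}
holds for $s=0$. It satisfies the strong energy inequality if \eqref{E:En} also holds for a.a.\ $s>0$.
\end{definition}

By \eqref{E:Korn}, the Galerkin method gives a weak solution to \eqref{E:NS} with the strong energy inequality. By the standard two-dimensional theory, \eqref{E:Lim} has a unique weak solution. It satisfies \eqref{E:En} with equality and belongs to
\[
\mathbb{E}_T:=\{z\in L^2(0,T;\cV_0)\mid\partial_tz\in L^2(0,T;\cV_0^\ast)\}\subset C([0,T];\cH_0)
\]
for all $T$. The product rule holds for inner products of elements of $\mathbb{E}_T$. See \cite[Chapter 3]{Tem} and \cite{MiuIII} for these facts. Finally, test functions in $\cK$ show that every weak solution satisfies
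\begin{equation}\label{E:Bal}
\Pi z(t)=\Pi z_0+\int_0^t\Pi h\,ds.
\end{equation}

\section{Average and extension}\label{S:AE}

\subsection{Extension}
In the notation of Section \ref{S:Pre}, $Ev=(g/\mu)\sA v$.

\begin{lemma}\label{L:Ext}
We have $E\cH_0\subset\cH_\ep$ and $E\cV_0\subset\cV_\ep$. There are coefficients $\sC,\sC',\sC''$, acting linearly, such that
\begin{equation}\label{E:Exp}
Ev=v+\ep\sC v,\qquad\nabla Ev=\mathcal{G}v+\ep(\sC'v+\sC''\nG v).
\end{equation}
For $v\in\cV_0$, the symmetric part of $\mathcal{G}v$ is
\begin{equation}\label{E:Dv}
\mathcal{D}v:=D_\Gamma(v)-(\dG v)\,n\otimes n.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\cH_0$ and $\varphi\in H^1(\Omega_\ep)$, formulas \eqref{E:CoV} and \eqref{E:Chain} give
\[
(Ev,\nabla\varphi)=\int_0^1\int_\Gamma gv\cdot\nG\varphi\,dy\,d\sigma=0.
\]
Hence $Ev\in\cH_\ep$. The coefficient $(g/\mu)\sA$ equals $P$ at $\ep=0$, so it has the form $P+\ep\sC$. As $\mu$ is independent of $\sigma$,
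\[
\frac{\partial_\sigma Ev}{\ep\,\partial_\sigma Z}=\frac g\mu\Bigl(Bv+\frac{v\cdot\nG\partial_\sigma Z}{\partial_\sigma Z}\,n\Bigr).
\]
Thus no negative power of $\ep$ remains when we apply \eqref{E:Grad} to $Ev$. Since $\partial_\sigma Z_0=g$, the value at $\ep=0$ is $\mathcal{G}v$. This proves \eqref{E:Exp} and $E\cV_0\subset\cV_\ep$. By \eqref{E:Surf}, the terms of $\mathcal{G}v$ containing $B$ add up to the skew matrix $n\otimes Bv-Bv\otimes n$, which gives \eqref{E:Dv}.
\end{proof}

\subsection{Average}
By \eqref{E:CoV}, the adjoint of $E$ is
\[
L\psi=\mathbb{L}M(\sA^{\mathrm T}\psi).
\]
Also, $\Mt\psi=M(g^{-1}(\partial_\sigma Z)P\psi)$. Since $M$ commutes with $\nG$, we have $\|M(\sC\psi)\|_k\leq c\|\psi\|_k$ for $k=0,1$ and any fixed coefficient $\sC$. If $\sC$ vanishes at $\ep=0$, this bound gains a factor $\ep$.

\begin{lemma}\label{L:Ave}
Let $\sC$ be a fixed coefficient that equals $P$ at $\ep=0$. For $\psi\in\cV_\ep$ and $k=0,1$,
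\begin{gather}
\|M(\sC\psi)-L\psi\|_k\leq c\ep\|\psi\|_k,\label{E:A1}\\
\sup_\sigma\|\psi(\cdot,\sigma)-L\psi\|+\|\psi-EL\psi\|\leq c\ep\|\psi\|_1,\label{E:A2}\\
\|PM(D(\psi))P-D_\Gamma(L\psi)\|\leq c\ep\|\psi\|_1.\label{E:A3}
\end{gather}
\end{lemma}

\begin{proof}
Let $z:=(\mu/g)M(GP\psi)$. For $\eta\in H^1(\Gamma)$ we have $\nabla\bar\eta=G\nG\eta$, and so $(z,\nG\eta)=(\psi,\nabla\bar\eta)=0$. Hence $z=\mathbb{L}z$ and
\[
M(\sC\psi)-L\psi=\{M(\sC\psi)-z\}+\mathbb{L}\{z-M(\sA^{\mathrm T}\psi)\}.
\]
The coefficients in both braces vanish at $\ep=0$, which proves \eqref{E:A1}.

At $\sigma=0$ the boundary condition reads $\psi\cdot n=\ep\,\psi\cdot G\nG g_0$. By \eqref{E:Sob} and \eqref{E:Poin}, it follows that $\|M\psi\cdot n\|\leq c\ep\|\psi\|_1$. Together with \eqref{E:Poin} and \eqref{E:A1} for $\sC=P$, this bounds the first term of \eqref{E:A2}. The second is then bounded by \eqref{E:Exp}.

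Finally, each of the following matrices differs from the next by at most $c\ep\|\psi\|_1$ in $L^2(\Gamma)$:
\[
PM(D(\psi))P,\qquad D_\Gamma(M\psi),\qquad D_\Gamma(PM\psi),\qquad D_\Gamma(L\psi).
\]
Here we use \eqref{E:Poin}, then \eqref{E:Surf} with the bound for $M\psi\cdot n$, and then \eqref{E:A1}. This is \eqref{E:A3}.
\end{proof}

\subsection{Comparison of the forms}

\begin{proposition}\label{P:Main}
Let $v,v_1,v_2,\zeta\in\cV_0$, $\psi,\psi_1,\psi_2\in\cV_\ep$, and $k=0,1$. Then
\begin{gather}
\|Ev\|_k\leq c\|v\|_k,\qquad\|L\psi\|_k\leq c\|\psi\|_k,\qquad\|\Mt\psi-L\psi\|_k\leq c\ep\|\psi\|_k,\label{P:0}\\
|a_\ep(Ev,\psi)-a_0(v,L\psi)|\leq c\ep\|v\|_1\|\psi\|_1,\label{P:a}\\
|b_\ep(\psi_1,\psi_2;E\zeta)|\leq c[\psi_1][\psi_2]\|\zeta\|_1,\label{P:b}\\
|b_\ep(Ev_1,Ev_2;\psi)-b_0(v_1,v_2;L\psi)|\leq c\ep[v_1][v_2]\|\psi\|_1,\label{P:b1}\\
|b_\ep(Ev,\psi;E\zeta)-b_0(v,L\psi;\zeta)|\leq c\ep[v][\psi]\|\zeta\|_1.\label{P:b2}
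\end{gather}
Moreover, let $m=2$ if \eqref{E:M} holds and $m=1$ otherwise. Then
\begin{gather}
\|LEv-v\|_k+\|\Mt Ev-v\|_k\leq c\ep^m\|v\|_k,\label{P:LE}\\
|a_\ep(Ev,E\zeta)-a_0(v,\zeta)|\leq c\ep^m\|v\|_1\|\zeta\|_1,\label{P:aa}\\
|b_\ep(Ev_1,Ev_2;E\zeta)-b_0(v_1,v_2;\zeta)|\leq c\ep^m[v_1][v_2]\|\zeta\|_1.\label{P:bb}
\end{gather}
The estimates with $k=0$ extend to $\cH_0$ and $\cH_\ep$ by density.
\end{proposition}

\begin{proof}
The bounds \eqref{P:0} follow from \eqref{E:Exp} and \eqref{E:A1}.

For \eqref{P:a}, we may replace $D(Ev)$ by $\mathcal{D}v$ and $\mu$ by $g$ at the cost of an admissible error. Since $D(\psi)$ is trace-free, $-(n\otimes n):D(\psi)=P:D(\psi)$. Hence
\[
\mathcal{D}v:M(D(\psi))=\{D_\Gamma(v)+(\dG v)P\}:PM(D(\psi))P.
\]
By \eqref{E:A3} we may replace the last factor by $D_\Gamma(L\psi)$, and this produces the first two terms of $a_0(v,L\psi)$. In the wall integrals we replace $Ev$, $j$ and $\psi(\cdot,i)$ by $v$, $1$ and $L\psi$, using \eqref{E:Exp} and \eqref{E:A2}. This proves \eqref{P:a}.

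By \eqref{E:Exp} and the Cauchy--Schwarz inequality in $\sigma$,
\begin{equation}\label{E:bN}
|b_\ep(\psi_1,\psi_2;E\zeta)|\leq c\int_\Gamma N\psi_1\,N\psi_2\,(|\zeta|+|\nG\zeta|)\,dy,
\end{equation}
so \eqref{P:b} follows from \eqref{E:Ani} with $p=4$. In \eqref{P:b1} we replace $Ev_i$ by $v_i$ and $\mu$ by $g$, and then apply \eqref{E:A3} and $\|v_1\otimes v_2\|\leq c[v_1][v_2]$. In \eqref{P:b2} we replace $Ev$, $D(E\zeta)$ and $\mu$ by $v$, $\mathcal{D}\zeta$ and $g$, and estimate the error as in \eqref{E:bN}. Since $v\cdot n=0$, what remains is $b_0(v,PM\psi;\zeta)$. We conclude by $\|PM\psi-L\psi\|_{L^4(\Gamma)}\leq c\ep[\psi]$, which follows from \eqref{E:GN} and \eqref{E:A1}.

We turn to the last three estimates. Write $a_\ep(Ev,E\zeta)$ and $b_\ep(Ev_1,Ev_2;E\zeta)$ as integrals over $Q$ and $\partial Q$. By \eqref{E:Exp} they are smooth functions of $\ep\in[-\ep_0,\ep_0]$. Their first two derivatives are bounded by $c\|v\|_1\|\zeta\|_1$ and $c[v_1][v_2]\|\zeta\|_1$, respectively. By \eqref{E:Dv}, their values at $\ep=0$ are $a_0(v,\zeta)$ and $b_0(v_1,v_2;\zeta)$. Likewise, $M(\sA^{\mathrm T}Ev)$ and $\Mt Ev$ are obtained from $v$ by multiplication with matrices that are smooth in $(\ep,y)$ and equal $P$ at $\ep=0$. Taylor's formula gives the case $m=1$.

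For $m=2$ it suffices to show that all these expressions are even in $\ep$. If $g_0=-g_1$, the substitution $z\mapsto-z$ in \eqref{E:Z} shows that
\[
\mu_{-\ep}=\mu_\ep,\qquad Z_{-\ep}(y,1-\sigma)=-Z_\ep(y,\sigma).
\]
Hence the map $(\ep,\sigma)\mapsto(-\ep,1-\sigma)$ leaves $\ep Z$, $\partial_\sigma Z$, $\sA$, $G$, $j$ and $Ev$ invariant, and it reverses the signs of $\nG Z$ and $\partial_\sigma Ev$. By \eqref{E:Grad} it leaves $\nabla Ev$ invariant. It also exchanges the two walls, and $\gamma_0=\gamma_1$. Integration in $\sigma$ and summation over the walls give the evenness.
\end{proof}

\section{Difference estimate for weak solutions}\label{S:Loc}
From here on we write $u$ for $u^\ep$.

\begin{proposition}\label{P:Rel}
For every $T$ we have $Lu\in\mathbb{E}_T$ and
\begin{equation}\label{E:Lu}
\langle\partial_tLu,\zeta\rangle+a_\ep(u,E\zeta)+b_\ep(u,u;E\zeta)=\langle f^\ep,E\zeta\rangle,\qquad\zeta\in\cV_0.
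\end{equation}
Let $w:=u-Ev$ and $h:=f^\ep-Ef$. If $u$ satisfies \eqref{E:En} from the time $s$, then for $t\geq s$,
\begin{equation}\label{E:Rel}
\frac12\|w(t)\|^2+\int_s^ta_\ep(w,w)\leq\frac12\|w(s)\|^2+\int_s^t\{\langle h,w\rangle+b_\ep(w,w;Ev)-\mathcal{R}(w)\},
\end{equation}
where
\[
\mathcal{R}(\psi):=a_\ep(Ev,\psi)-a_0(v,L\psi)+b_\ep(Ev,Ev;\psi)-b_0(v,v;L\psi).
\]
\end{proposition}

\begin{proof}
The test function $E\zeta$ gives \eqref{E:Lu}. Since $[u]^2\in L^2(0,T)$, estimates \eqref{P:0} and \eqref{P:b} show that $Lu\in\mathbb{E}_T$. Being weakly continuous, $Lu$ agrees with its continuous representative at every time.

The operator $LE$ is self-adjoint on $\cH_0$ and bounded on $\cV_0$, hence also on $\cV_0^\ast$. Thus $LEv\in\mathbb{E}_T$. The function
\[
\tfrac12\|w\|^2-\tfrac12\|u\|^2=-(Lu,v)+\tfrac12(LEv,v)
\]
is therefore absolutely continuous, with derivative $-\langle\partial_tLu,v\rangle-\langle\partial_tv,Lw\rangle$. By \eqref{E:Lu} and the equation for $v$, this derivative equals
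\[
a_\ep(u,Ev)+a_\ep(Ev,w)+b_\ep(u,u;Ev)+b_\ep(Ev,Ev;w)-\langle f^\ep,Ev\rangle-\langle Ef,w\rangle-\mathcal{R}(w).
\]
The first two terms add up to $a_\ep(u,u)-a_\ep(w,w)$. By \eqref{E:Cyc}, the next two add up to $b_\ep(w,w;Ev)$. We integrate over $(s,t)$ and add \eqref{E:En}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Loc}]
By \eqref{P:a} and \eqref{P:b1}, $|\mathcal{R}(w)|\leq c\ep(1+\|v\|)\|v\|_1\|w\|_1$. For the trilinear term we have
\[
|b_\ep(w,w;Ev)|\leq c\min\bigl\{\|v\|_1\|w\|\|w\|_1,\ [v]\|w\|^{1/2}\|w\|_1^{3/2}\bigr\}.
\]
The first bound is \eqref{P:b}. The second follows from the expression $((w\cdot\nabla)w,Ev)$ together with $|Ev|\leq c|v|$, \eqref{E:GN} and \eqref{E:Ani}. We insert these bounds into \eqref{E:Rel} and use \eqref{E:Korn} and Young's inequality:
\begin{multline}\label{E:Gron}
\|w(t)\|^2+\frac1c\int_s^t\|w\|_1^2\leq\|w(s)\|^2+c\int_s^t\bigl(1+\min\{1,\|v\|^2\}\|v\|_1^2\bigr)\|w\|^2\\
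+c\int_s^t\bigl\{\|h\|_{-1}^2+\ep^2(1+\|v\|^2)\|v\|_1^2\bigr\}.
\end{multline}
Gronwall's inequality with $s=0$ completes the proof.
\end{proof}

\section{Global-in-time difference estimate}\label{S:Glo}

\subsection{Kernels and the Korn inequality}
Uniform Korn inequalities under related hypotheses are proved in \cite{LM,MiuI,Miu25}. The version we need follows from \eqref{P:a}.

\begin{lemma}\label{L:Ker}
For $\chi\in\cK_\ep$,
\begin{equation}\label{E:K1}
\|(L\chi)^\perp\|_1+\|\chi-E\Pi L\chi\|_1\leq c\ep\|\chi\|,\qquad\|\chi\|\leq c\|\Pi L\chi\|.
\end{equation}
In particular, $\dim\cK_\ep\leq\dim\cK_0$. If \eqref{E:K} holds, then for $\kappa\in\cK_0$ and $\psi\in\cV_\ep$,
\begin{equation}\label{E:K2}
\|(E\kappa)^\perp\|_1\leq c\ep\|\kappa\|,\qquad\|\psi^\perp\|_1^2\leq c\,a_\ep(\psi,\psi).
\end{equation}
\end{lemma}

\begin{proof}
Taking $v=(L\psi)^\perp$ in \eqref{P:a} and using \eqref{E:Coer} on $\Gamma$, we find
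\begin{equation}\label{E:K3}
\|(L\psi)^\perp\|_1\leq c\,a_\ep(\psi,\psi)^{1/2}+c\ep\|\psi\|_1.
\end{equation}
For $\psi=\chi$ this bounds the first term in \eqref{E:K1}. Let $d:=\chi-E\Pi L\chi$. Then $\|d\|\leq c\ep\|\chi\|$ by \eqref{E:A2} and \eqref{E:K3}. By \eqref{P:a},
\[
a_\ep(d,d)=-a_\ep(E\Pi L\chi,d)\leq c\ep\|\chi\|\|d\|_1.
\]
Now \eqref{E:Korn} gives $\|d\|_1\leq c\ep\|\chi\|$, and \eqref{E:K1} follows for small $\ep$.

So $\Pi L\colon\cK_\ep\to\cK_0$ is injective, and under \eqref{E:K} it is bijective. Writing $\kappa=\Pi L\chi$, we have $(E\kappa)^\perp=-d^\perp$. This proves the first part of \eqref{E:K2}. If $\psi=\psi^\perp$, then $(L\psi,\kappa)=(\psi,(E\kappa)^\perp)$, and so $\|\Pi L\psi\|\leq c\ep\|\psi\|$. With \eqref{E:A2} and \eqref{E:K3} we obtain
\[
\|\psi\|\leq c\|L\psi\|+c\ep\|\psi\|_1\leq c\,a_\ep(\psi,\psi)^{1/2}+c\ep\|\psi\|_1.
\]
We insert this into \eqref{E:Korn} and absorb the last term.
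\end{proof}

\subsection{Modified extension}
Assume \eqref{E:K} and define
\[
\tE:=\Pi E\Pi+\Pi^\perp E\Pi^\perp=E-S,\qquad S:=S_1+S_2,\quad S_1:=\Pi^\perp E\Pi,\quad S_2:=\Pi E\Pi^\perp.
\]
Its adjoint is $\tL:=L-S^\ast$. Both $\tE$ and $\tL$ commute with $\Pi$.

\begin{lemma}\label{L:Mod}
With $m$ as in Proposition \ref{P:Main},
\begin{equation}\label{E:S}
\|Sv\|_1\leq c\ep\|v\|,\qquad\|S^\ast\psi\|_1\leq c\ep\|\psi\|,\qquad\|LSv\|_1\leq c\ep^m\|v\|.
\end{equation}
Propositions \ref{P:Main} and \ref{P:Rel} remain true with $\tE,\tL$ in place of $E,L$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Ker}, $S_1$ and $S_2^\ast$ have norm $O(\ep)$ from $L^2$ to $H^1$. Their adjoints have norm $O(\ep)$ in $L^2$ and take values in the kernels, where the two norms are uniformly equivalent. This proves \eqref{E:S} with $m=1$.

Assume \eqref{E:M}, and let $\kappa\in\cK_0$ with $\|\kappa\|=1$. We have $a_\ep(E\zeta,S_1\kappa)=a_\ep(E\zeta,E\kappa)$. Hence \eqref{P:a} and \eqref{P:aa} give $|a_0(\zeta,LS_1\kappa)|\leq c\ep^2\|\zeta\|_1$. Also, $\Pi LS_1\kappa=S_1^\ast S_1\kappa$ has norm $O(\ep^2)$. Thus $\|LS_1\kappa\|_1\leq c\ep^2$ by \eqref{E:Coer}. Next, by \eqref{P:LE},
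\[
|(LS_2v,\kappa)|=|(v^\perp,LE\kappa-\kappa-LS_1\kappa)|\leq c\ep^2\|v\|.
\]
Since $S_2v\in\cK_\ep$, \eqref{E:K1} yields $\|S_2v\|_1\leq c\ep^2\|v\|$. This completes the proof of \eqref{E:S}.

We now check Proposition \ref{P:Main} for $\tE,\tL$. Estimates \eqref{P:0} and \eqref{P:a} follow at once from \eqref{E:S}. So does \eqref{P:b1}, because $\|Ev\|_{L^4(Q)}\leq c[v]$ and, by \eqref{E:Sob}, $\|Sv\|_{L^4(Q)}\leq c\ep[v]$.

Since $\tE\zeta-E(\zeta^\perp)\in\cK_\ep$, we may replace $\tE\zeta$ by $E(\zeta^\perp)$ in $a_\ep$ and in the last argument of $b_\ep$. Similarly, we may replace $\zeta$ by $\zeta^\perp$ in $a_0$ and in the last argument of $b_0$. This gives \eqref{P:b} and \eqref{P:aa}, and with \eqref{E:S} it gives \eqref{P:b2}. For \eqref{P:bb} we use in addition
\[
|b_\ep(Ev_1,Sv_2;E(\zeta^\perp))|\leq c[v_1]\bigl([LSv_2]+\ep[Sv_2]\bigr)\|\zeta\|_1\leq c\ep^m[v_1][v_2]\|\zeta\|_1,
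\]
which follows from \eqref{P:b2}. The term containing both $Sv_1$ and $Sv_2$ is $O(\ep^2)$ by \eqref{P:b}. Finally, \eqref{P:LE} follows from
\[
\tL\tE=\Pi(LE-LS)\Pi+\Pi^\perp(LE-LS)\Pi^\perp,\qquad\Mt\tE=\Mt E-LS-(\Mt-L)S.
\]
The proof of Proposition \ref{P:Rel} used only adjointness, \eqref{P:0} and \eqref{P:b}.
\end{proof}

The following observation shows what is gained. Let $\mathcal{B}$ be a bilinear form with $|\mathcal{B}(z_1,z_2)|\leq[z_1][z_2]$ that vanishes when both arguments lie in the respective kernels. Splitting $z_i=\Pi z_i+z_i^\perp$ and using $[\Pi z]\leq c\|z\|$, we get
\begin{equation}\label{E:Gain}
|\mathcal{B}(z_1,z_2)|\leq c\bigl(\|z_1\|\|z_2^\perp\|_1+\|z_2\|\|z_1^\perp\|_1\bigr).
\end{equation}
By \eqref{E:bK}, this applies to $b_0(\cdot,\cdot;\zeta)$. For the pair $\tE,\tL$ it also applies to the expressions in \eqref{P:b}--\eqref{P:b2} and \eqref{P:bb}, as functions of their first two arguments. If we set
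\[
\|z\|_Y:=\sup_{t\geq0}\|z(t)\|+\|z^\perp\|_{L^2(0,\infty;\cV)},
\]
the right-hand side of \eqref{E:Gain} is bounded in $L^2(0,\infty)$ by $c\|z_1\|_Y\|z_2\|_Y$.

\subsection{Global difference estimate}

\begin{proof}[Proof of Theorem \ref{T:Glo}]
The inequality between the dimensions is part of Lemma \ref{L:Ker}.

(i) Testing the equation for $v$ with $v^\perp$ and using \eqref{E:Coer} and \eqref{E:Bal}, we get
\begin{equation}\label{E:vG}
\int_0^\infty\|v^\perp\|_1^2\,dt\leq cR_0,\qquad\sup_{t\geq0}\|v\|^2\leq c(R_0+R_1).
\end{equation}
Let $w:=u-\tE v$ and $h:=f^\ep-\tE f$. By \eqref{E:S},
\[
\|w(0)\|^2+\int_0^\infty\|h\|_{-1}^2\,dt\leq c(\delta_\infty^2+\ep^2R_0).
\]
By \eqref{E:Bal}, $\partial_t\Pi w=\Pi h$ and $\Pi w(t)-\Pi w(0)=\chi-\tE\kappa$, where $\chi:=\int_0^t\Pi f^\ep$ and $\kappa:=\int_0^t\Pi f$. From \eqref{E:K1}, \eqref{P:LE} and \eqref{E:S} we deduce
\begin{equation}\label{E:Pw}
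\|\Pi w(t)-\Pi w(0)\|\leq c\|L\chi-L\tE\kappa\|\leq c(\theta+\ep R_1^{1/2}).
\end{equation}

Now use \eqref{E:Rel} for $\tE,\tL$. The functional $\mathcal{R}$ vanishes on $\cK_\ep$, and its part that is linear in $v$ depends only on $v^\perp$. Also, $b_\ep(w,w;\tE v)=b_\ep(w,w;\tE(v^\perp))$. Hence \eqref{E:Gain} gives
\[
|\mathcal{R}(w)|+|b_\ep(w,w;\tE v)|\leq c\{\ep(1+\|v\|)+\|w\|\}\|v^\perp\|_1\|w^\perp\|_1.
\]
We subtract the identity $\frac12\|\Pi w(t)\|^2=\frac12\|\Pi w(0)\|^2+\int_0^t\langle h,\Pi w\rangle$ from \eqref{E:Rel}. By \eqref{E:K2} and Young's inequality,
\[
\|w^\perp(t)\|^2+\frac1c\int_0^t\|w^\perp\|_1^2\leq\|w(0)\|^2+c\int_0^t\Bigl(\|h\|_{-1}^2+\{\ep^2(1+\|v\|^2)+\|w\|^2\}\|v^\perp\|_1^2\Bigr).
\]
Combining this with \eqref{E:Pw}, \eqref{E:vG} and Gronwall's inequality, we obtain
\begin{equation}\label{E:wY}
\|w\|_Y^2\leq ce^{cR_0}\{\delta_\infty^2+\theta^2+\ep^2(R_0+R_1)\}.
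\end{equation}
The claim follows, since $u-Ev=w-Sv$ and $u^\perp-E(v^\perp)=w^\perp-S(v^\perp)$.

(ii) As $\dim\cK_\ep<\dim\cK_0$, there is $v_0\in\cK_0$ with $\|v_0\|=1$ and $\Pi Ev_0=0$. By \eqref{E:bK}, $v\equiv v_0$. By \eqref{E:Bal}, $\Pi u\equiv0$, so \eqref{E:En} and \eqref{E:Coer} give $u\in L^2(0,\infty;\cH_\ep)$. Hence $\liminf_{t\to\infty}\|u(t)\|=0$, whereas $\|Ev_0\|^2\geq1-c\ep$ by \eqref{P:LE}.
\end{proof}

\section{Second order estimate for the average}\label{S:Sec}

\subsection{Equation for the averaged difference}
Let
\[
w:=u-Ev,\qquad e:=Lu-v,\qquad d:=v-LEv,
\]
so that $Lw=e+d$. Subtracting the equation for $v$ from \eqref{E:Lu}, we see that $e\in\mathbb{E}_T$ satisfies
\begin{equation}\label{E:e}
\langle\partial_te,\zeta\rangle+a_0(e,\zeta)+2b_0(v,e;\zeta)=\langle Lf^\ep-f,\zeta\rangle-\rho(\zeta),\qquad\zeta\in\cV_0,
\end{equation}
where $\rho=\rho_1+\rho_2+\rho_3$ and
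\begin{align*}
\rho_1(\zeta)&:=a_\ep(Ev,E\zeta)-a_0(v,\zeta)+b_\ep(Ev,Ev;E\zeta)-b_0(v,v;\zeta)+a_0(d,\zeta)+2b_0(v,d;\zeta),\\
\rho_2(\zeta)&:=a_\ep(w,E\zeta)-a_0(Lw,\zeta)+2\{b_\ep(Ev,w;E\zeta)-b_0(v,Lw;\zeta)\},\\
\rho_3(\zeta)&:=b_\ep(w,w;E\zeta).
\end{align*}
Proposition \ref{P:Main} gives
\begin{equation}\label{E:rho}
\|\rho_1\|_{-1}\leq c\ep^m(1+\|v\|)\|v\|_1,\quad\|\rho_2\|_{-1}\leq c\ep(\|w\|_1+[v][w]),\quad\|\rho_3\|_{-1}\leq c[w]^2.
\end{equation}
Since $\Mt u-v-e=(\Mt-L)(w+Ev)$, it also gives
\begin{equation}\label{E:Me}
\|\Mt u-v-e\|_k\leq c\ep\|w\|_k+c\ep^m\|v\|_k,\qquad k=0,1.
\end{equation}

\subsection{Energy estimate}

\begin{proof}[Proof of Theorem \ref{T:Sec}]
Here $m=2$. We have $\|v\|_{X(0,T)}\leq C$, so \eqref{E:rho} implies
\begin{equation}\label{E:rho2}
\|\rho\|_{L^2(s,T;\cV_0^\ast)}\leq C\bigl(\ep^2+\|w\|_{X(s,T)}^2\bigr),\qquad0\leq s<T.
\end{equation}
Take $\zeta=e$ in \eqref{E:e}. By \eqref{E:Cyc}, $|2b_0(v,e;e)|=|b_0(e,e;v)|\leq c\|v\|_1\|e\|\|e\|_1$. The inequalities of Korn, Young and Gronwall yield
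\begin{equation}\label{E:eX}
\|e\|_{X(s,T)}\leq C\bigl(\|e(s)\|+\|Lf^\ep-f-\rho\|_{L^2(s,T;\cV_0^\ast)}\bigr).
\end{equation}
By Theorem \ref{T:Loc}, $\|w\|_{X(0,T)}\leq C(\delta_T+\ep)$. We obtain \eqref{E:Sec} from \eqref{E:rho2} and \eqref{E:eX} with $s=0$, using \eqref{E:Me} both at $t=0$ and on $(0,T]$.

For \eqref{E:SecG}, define $w,e,d,\rho$ with $\tE,\tL$ instead of $E,L$. By Lemma \ref{L:Mod}, \eqref{E:e} and \eqref{E:Me} persist, with $\tL f^\ep$ in place of $Lf^\ep$. Since $\tL\tE$ commutes with $\Pi$, we have $\|d\|_Y\leq c\ep^2\|v\|_Y$. The terms of $\rho$ built from $a$ depend only on $v^\perp$ and $w^\perp$, and \eqref{E:Gain} applies to those built from $b$. Therefore, by \eqref{E:vG},
\[
\|\rho\|_{L^2(0,\infty;\cV_0^\ast)}\leq C(\ep^2+\|w\|_Y^2).
\]
Furthermore, $\langle Lf^\ep-\tL f^\ep,\zeta\rangle=\langle f^\ep-Ef,S\zeta\rangle+\langle f,LS\zeta\rangle$. So \eqref{E:S} gives
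\[
\|\tL f^\ep-f\|_{L^2(0,\infty;\cV_0^\ast)}\leq C\eta_\infty.
\]
By \eqref{E:Bal} and $\Pi\tL=\Pi L\Pi$, we have $\|\Pi e(t)\|\leq\|e(0)\|+\theta$. Now take $\zeta=e^\perp$ in \eqref{E:e}. By \eqref{E:Cyc}, \eqref{E:bK} and \eqref{E:Gain},
\[
|2b_0(v,e;e^\perp)|=|b_0(e,e;v^\perp)|\leq c\|v^\perp\|_1\|e\|\|e^\perp\|_1.
\]
Using \eqref{E:Coer}, \eqref{E:vG} and Gronwall's inequality, we get
\[
\|e\|_Y\leq C(\|e(0)\|+\theta+\eta_\infty+\|w\|_Y^2).
\]
Together with \eqref{E:wY} and \eqref{E:Me}, this proves \eqref{E:SecG}.
\end{proof}

\section{Difference estimate for ill-prepared data}\label{S:Ill}

\subsection{Negative norms}
Let $\Lambda\geq1$ be the self-adjoint operator in $\cH_0$ associated with the form $a_0+(\cdot,\cdot)$, and put $|z|_r:=\|\Lambda^{r/2}z\|$ for $r\in\mathbb{R}$. By \eqref{E:Korn}, $|\cdot|_{\pm1}$ is equivalent to $\|\cdot\|_{\pm1}$.

\begin{lemma}\label{L:Neg}
We have $\|\zeta\|_{H^r(\Gamma)}\leq c_r|\zeta|_r$ for $0\leq r\leq2$. For $1\leq\beta<2$ and $v,e\in\cV_0$,
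\begin{equation}\label{E:Neg}
|2b_0(v,e;\Lambda^{-\beta}e)|\leq\tfrac14|e|_{1-\beta}^2+c_\beta\|v\|^{4/\beta-2}\|v\|_1^2\,|e|_{-\beta}^2.
\end{equation}
\end{lemma}

\begin{proof}
By interpolation, it suffices to prove the first claim for $r=2$. Let $\eta\in C^\infty(\Gamma)$ and $\xi:=n\times\nG\eta$. We test the equation defining $\Lambda\zeta$ with $g^{-1}\xi\in\cV_0$. Since $\dG\xi=0$, the only term that contains derivatives of $\xi$ is $2\int_\Gamma D_\Gamma(\zeta):D_\Gamma(\xi)\,dy$. Thus \eqref{E:Boch} gives
\[
\Bigl|\int_\Gamma\cG\zeta\;\Delta_\Gamma\eta\,dy\Bigr|\leq c|\zeta|_2\|\nG\eta\|,
\]
and so $\|\cG\zeta\|_1\leq c|\zeta|_2$. The same bound holds for $\dG\zeta=-g^{-1}\zeta\cdot\nG g$. The ellipticity of the div-curl system yields $\|\zeta\|_{H^2}\leq c|\zeta|_2$.

By interpolation we also have $|\mathbb{L}z|_r\leq c_r\|z\|_{H^r}$ for $0\leq r\leq1$. In two dimensions, multiplication is bounded from $H^{\beta/2}\times H^{\beta/2}$ to $H^{\beta-1}$ for $1\leq\beta<2$ (see \cite[Chapter 2]{BCD}, and use a partition of unity). Hence, for $\zeta=\Lambda^{-\beta}e$,
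\[
|b_0(v,e;\zeta)|=|(e,\mathbb{L}(D_\Gamma(\zeta)v))|\leq c_\beta|e|_{1-\beta}\|v\|_{H^{\beta/2}}|e|_{1-3\beta/2}.
\]
Moreover, $|e|_{1-3\beta/2}\leq|e|_{-\beta}^{\beta/2}|e|_{1-\beta}^{1-\beta/2}$ and $\|v\|_{H^{\beta/2}}\leq c_\beta\|v\|^{1-\beta/2}\|v\|_1^{\beta/2}$. Young's inequality gives \eqref{E:Neg}.
\end{proof}

\subsection{Estimates at positive times}

\begin{proof}[Proof of Theorem \ref{T:Ill}]
We use $w,e,\rho$ from Section \ref{S:Sec}, defined with $E,L$. Now $e(0)=0$ and $Lf^\ep=f$. By the energy inequalities, $u$, $v$ and $w$ are bounded by $C$ in $X(0,T)$. Taking $\zeta=\Lambda^{-\beta}e$ in \eqref{E:e} and using \eqref{E:Neg}, we get
\begin{equation}\label{E:eb}
\frac12\frac d{dt}|e|_{-\beta}^2+\frac34|e|_{1-\beta}^2\leq C_\beta(1+\|v\|_1^2)|e|_{-\beta}^2+|\rho(\Lambda^{-\beta}e)|,\qquad1\leq\beta<2.
\end{equation}

\emph{Step 1: the space-time estimate.} Since $w=(u-ELu)+Ee$, \eqref{E:A2} gives
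\[
\|w\|\leq c\,\omega,\qquad\omega:=\|e\|+\ep\|u\|_1.
\]
By \eqref{E:GN} and Lemma \ref{L:Neg}, $\|\Lambda^{-1}e\|_{W^{1,4}}\leq c|e|_{-1}^{1/2}\|e\|^{1/2}$. Hence \eqref{E:bN} and \eqref{E:Ani} yield
\[
|\rho_3(\Lambda^{-1}e)|\leq c\|w\|[w]\,|e|_{-1}^{1/2}\|e\|^{1/2}\leq\tfrac14\omega^2+c[w]^4|e|_{-1}^2.
\]
Here $\frac14\omega^2\leq\frac12\|e\|^2+\frac12\ep^2\|u\|_1^2$ and $\int_0^T[w]^4\,dt\leq C$. By \eqref{E:rho}, $\rho_1+\rho_2$ is bounded by $C\ep$ in $L^2(0,T;\cV_0^\ast)$. Gronwall's inequality in \eqref{E:eb} with $\beta=1$ gives $\|e\|_{L^2(0,T;\cH_0)}\leq C\ep$. Therefore
\begin{equation}\label{E:wL2}
\|w\|_{L^2(0,T;\cH_\ep)}\leq C\ep.
\end{equation}

\emph{Step 2: proof of \eqref{E:Ill1}.} We have $\langle f^\ep-Ef,\psi\rangle=(f^\ep,\psi-EL\psi)$, so $\|f^\ep-Ef\|_{-1}\leq c\ep\|f^\ep\|$ by \eqref{E:A2}. By the strong energy inequality, \eqref{E:Gron} holds for a.a.\ $s\in(0,t)$, and it gives
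\[
\|w\|_{X(t,T)}^2\leq C(\|w(s)\|^2+\ep^2).
\]
Averaging over $s\in(0,t)$ and using \eqref{E:wL2}, we obtain \eqref{E:Ill1}.

\emph{Step 3: the residual near $t=0$.} Assume \eqref{E:M}. The integral of $\|w\|_1$ over $(0,\ep^2)\cap(0,T)$ is at most $C\ep$. By \eqref{E:Ill1}, the same bound holds on each interval $(s,2s)\cap(0,T)$. Summing dyadically and then using H\"older's inequality and \eqref{E:wL2}, we get
\begin{gather*}
\|w\|_{L^1(0,T;\cV_\ep)}\leq C\ep|\log\ep|,\\
\int_0^T[v][w]\,dt\leq C\|w\|_{L^2(0,T;\cH_\ep)}^{1/2}\|w\|_{L^1(0,T;\cV_\ep)}^{1/2}\leq C\ep|\log\ep|.
\end{gather*}
Thus $\rho_1+\rho_2$ is bounded by $C\ep^2|\log\ep|$ in $L^1(0,T;\cV_0^\ast)$. Next, \eqref{E:bN}, \eqref{E:Ani} with $p=4/\alpha$, and the embedding $H^\alpha(\Gamma)\subset W^{1,2/(2-\alpha)}(\Gamma)$ show that
\[
|\rho_3|_{-\alpha}\leq c_\alpha\|w\|^\alpha\|w\|_1^{2-\alpha}.
\]
By \eqref{E:wL2} and H\"older's inequality, we conclude that $\int_0^T|\rho|_{-\alpha}\,dt\leq C'\ep^\alpha$.

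\emph{Step 4: proof of \eqref{E:Ill2}.} Since $|\rho(\Lambda^{-\beta}e)|\leq|\rho|_{-\beta}|e|_{-\beta}$, \eqref{E:eb} implies
\begin{equation}\label{E:Smo}
\Bigl(\int_s^T|e|_{1-\beta}^2\Bigr)^{1/2}\leq C_\beta\Bigl(|e(s)|_{-\beta}+\int_s^T|\rho|_{-\beta}\Bigr).
\end{equation}
First take $\beta=\alpha$ and $s=0$. By Step 3, there is $s_1\in(t/4,t/2)$ with $|e(s_1)|_{-1}\leq|e(s_1)|_{1-\alpha}\leq C'\ep^\alpha$. By \eqref{E:rho2} and \eqref{E:Ill1}, we have $\|\rho\|_{L^2(t/4,T;\cV_0^\ast)}\leq C'\ep^2$. So \eqref{E:Smo} with $\beta=1$ and $s=s_1$ provides $s_2\in(t/2,t)$ with $\|e(s_2)\|\leq C'\ep^\alpha$. Now \eqref{E:eX} with $s=s_2$, \eqref{E:Me} and \eqref{E:Ill1} give \eqref{E:Ill2}.

For the last assertion, take $T=1$ and choose $s\in(1/2,1)$ from which \eqref{E:En} holds. Then apply Theorem \ref{T:Glo} (i) and \eqref{E:SecG} with initial time $s$.
\end{proof}

\section{Optimality of the rates}\label{S:Opt}

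\begin{proposition}\label{P:Opt}
Let $\Gamma=S^2$, $\nu=1$, $\gamma_0=\gamma_1=0$, and let the forces vanish. In each case below there are a smooth $v_0\in\cV_0$ and $c_\ast>0$ such that the stated bounds hold in $L^2(0,1;L^2)$, for all small $\ep$ and all Leray--Hopf weak solutions.
\begin{enumerate}
\item[(i)] Let $g_0=0$ and $g_1=1$. If $u_0^\ep=Ev_0$, the norm of $u^\ep-Ev$ is at least $c_\ast\ep$. If $u_0^\ep=\bar v_0$, the norm of $\Mt u^\ep-v$ is at least $c_\ast\ep$.
\item[(ii)] Let $g_1=-g_0=1/2$. If $u_0^\ep=\bar v_0$, the norm of $\Mt u^\ep-v$ is at least $c_\ast\ep^2$.
\end{enumerate}
\end{proposition}

In a spherical shell $\bar v_0$ belongs to $\cH_\ep$, and the choice $u_0^\ep=\bar v_0$ gives $\delta_T=O(\ep)$ and $\eta_T=O(\ep^2)$.

\begin{proof}
Let $\phi=n\times\nG Y_\ell$, where $Y_\ell$ is a spherical harmonic of degree $\ell\in\{1,2\}$ and $\|\phi\|=1$. Put $\lambda:=\ell(\ell+1)-2$. By \eqref{E:Boch}, $2(D_\Gamma(\phi),D_\Gamma(z))=\lambda(\phi,z)$ for all tangential $z$. By \eqref{E:Surf}, $B=P$ and $\dG\phi=0$, this extends to all $z\in H^1(S^2)^3$. Also, $\nabla_\phi\phi$ is the gradient of $\frac12\{|\phi|^2+\ell(\ell+1)Y_\ell^2\}$. Hence $v_0=\beta\phi$ with $0<\beta\leq1$ gives $v=\beta e^{-\lambda t}\phi$. For both choices of $u_0^\ep$, Theorem \ref{T:Loc} shows that $w=u-Ev$ satisfies $\|w\|_{X(0,1)}\leq c\beta\ep$.

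Let $r=|x|$, let $\langle\cdot\rangle$ denote the mean with respect to $dr$ across the shell, and set
\[
p_k(t):=\int_{S^2}\langle r^ku\rangle\cdot\phi\,dy,\qquad c_k:=\langle r^{k+1}\rangle/\langle r\rangle,\qquad k=0,1,3.
\]
Then $p_0=(\Mt u,\phi)$. Since $Ev$ is a constant multiple of $r\bar v$, we have
\[
p_k-c_kp_0=\int_{S^2}\langle(r^k-c_k)w\rangle\cdot\phi\,dy.
\]
The weight $r^k-c_k$ is $O(\ep)$ and its mean is $O(\ep^2)$. So \eqref{E:Poin} gives
\begin{equation}\label{E:pk}
|p_k-c_kp_0|\leq c\min\{\ep\|w\|,\ \ep^2\|w\|_1\}.
\end{equation}
The test function $\psi:=r\bar\phi$ satisfies $D(\psi)=\overline{D_\Gamma(\phi)}$. Consequently $(u,\psi)=p_3$ and $a_\ep(u,\psi)=2(D_\Gamma(\langle ru\rangle),D_\Gamma(\phi))=\lambda p_1$, so that
\begin{equation}\label{E:p3}
p_3'+\lambda p_1=-b_\ep(u,u;\psi).
\end{equation}

(i) Take $\ell=2$, so $\lambda=4$. As $Ev$ is a multiple of $\psi$, we have $b_\ep(Ev,Ev;\psi)=0$. Since $D(\psi)$ is bounded, the right-hand side of \eqref{E:p3} is $O(\beta^2\ep)$ on $[0,1]$. Here $c_k=1+k\ep/2+O(\ep^2)$, so \eqref{E:pk} gives $p_1=(1-\ep)p_3+O(\beta\ep^2)$. Solving \eqref{E:p3} with $p_3(0)=\beta+O(\beta\ep)$, we find
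\[
p_3(t)-e^{-4t}p_3(0)=4\beta\ep te^{-4t}+O(\beta\ep^2+\beta^2\ep),\qquad0\leq t\leq1.
\]
If $u_0^\ep=Ev_0$, the left-hand side equals $(w,\psi)$. If $u_0^\ep=\bar v_0$, it equals $c_3(\Mt u-v,\phi)+O(\beta\ep^2)$ by \eqref{E:pk}. Fixing a small $\beta$ proves (i).

(ii) Take $\ell=1$ and $\beta=1$. Then $\lambda=0$ and $D(\psi)=0$, so $p_3\equiv\langle r^3\rangle=1+\ep^2/4$. On the other hand, $c_3=1+\ep^2/2+O(\ep^4)$. By \eqref{E:pk},
\[
(\Mt u-v,\phi)=p_0-1=-\ep^2/4+O(\ep^3)\quad\text{in }L^2(0,1),
\]
which proves (ii).
\end{proof}

\end{document}
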